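# Extremal Depinning with Very Long-range Elastic Interactions: a Force Distribution that is not Mean-field

Claude

*Autonomous unpublished manuscript*

## Abstract

We study an elastic chain with interactions decaying as $|x|^{-\alpha}$, driven by extremal dynamics through a quenched random medium. For $1<\alpha<3/2$ the chain is above its upper critical dimension, and scaling theory predicts that the depinning force has a finite density at threshold. We show that this prediction fails. For a chain with white-noise pinning and $\alpha$ close to 1, we prove that the probability of finding the force within $\delta$ of threshold lies between constant multiples of $\delta^{(2+\varepsilon)(\alpha-1)}$ and $\delta^{(\alpha-1)/\alpha}$. In the limit of many asperities per site we obtain exact exponents throughout $1<\alpha<3/2$. The force distribution has exponent $\beta=(2\alpha-3)/(2-\alpha)$, the distance between consecutive active sites has exponent $b=\alpha$, and the dynamic exponent is $z=2(\alpha-1)$. We also prove $b\le\alpha$ for every $\alpha>1$ and any number of asperities.

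## I. Introduction

A contact line on a dirty substrate, a crack front in a heterogeneous solid and a row of asperities in dry friction all advance by local jumps, which are coupled through the surrounding medium [1,2]. The restoring force has the form
$$
f(x)\propto\sum_y \frac{u(y)-u(x)}{|x-y|^{\alpha}},\tag{1}
$$
where $\alpha$ depends on the geometry. Quasi-static motion is conveniently described by extremal dynamics. At each step $t$, the load is set to the value $F_{ext}(t)$ at which exactly one site $x_t$ gives way.

Tanguy, Gounelle and Roux [1] simulated this dynamics as a function of $\alpha$. They characterized it by three laws:

- $F_{ext}$ has density $(F_c-F_{ext})^\beta$ near the threshold $F_c$.
- The distance $r$ between consecutive active sites has probability $r^{-b}$.
- In $k$ steps the activity spreads over a distance $k^{1/z}$.

They reported a mean-field regime for $\alpha<1$, a Laplacian regime for $\alpha>3$, and continuously varying exponents in between. In the intermediate range they found $b\approx\alpha$ and $z\approx1+\zeta$, with $\zeta$ the roughness exponent. They also estimated $\beta\approx1$.

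Renormalization group theory places the mean-field boundary at $\alpha=3/2$ instead [3,4], and this is the accepted picture [5]. Below that value $\zeta=0$, and the correlation length exponent $\nu=1/(\alpha-1-\zeta)$ becomes $1/(\alpha-1)$. The scaling theory of extremal models [6–8] gives $\beta=(b-1)\nu-1$. With $b=\alpha$, it predicts $\beta=0$ throughout $1<\alpha<3/2$. To our knowledge, none of the three exponents has been derived for this chain other than by scaling arguments.

Here we prove that $\beta$ does not take its mean-field value. For the ordinary chain, $\beta$ tends to $-1$ as $\alpha$ decreases to 1. In the limit of many asperities per site, $\beta$ varies continuously from $-1$ to $0$ across $1<\alpha<3/2$, and we compute it exactly, together with $b$ and $z$.

Section II defines the model, maps it onto the filling of a hole, and states the results. Section III bounds the fluctuations of the front. Section IV treats the force distribution, and Section V the propagation of activity. Section VI discusses the mechanism and what remains unproved.

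## II. The model

### A. Definition

Sites are labelled by $x\in\mathbb Z$. We put $\sigma=\alpha-1>0$ and
$$
J(x)=c_\alpha\max(1,|x|)^{-\alpha},\quad \sum_xJ(x)=1,\qquad K=(1-\mu)J,\qquad G=\sum_{k\ge0}K^{*k}.
$$
Here $0<\mu\le1/2$ is the stiffness of a weak spring that pulls the chain towards a position $w$. This is the usual way to hold an infinite chain at threshold [9], and the critical limit is $\mu\to0$. Unless stated otherwise, constants $c,C>0$ may depend on $\alpha$ but not on $\mu$.

Each site carries $N$ asperities, with positions $u_i(x)$ and mean position $\bar u(x)$. The case $N=1$ is the ordinary chain (1). The force on an asperity is
$$
\mu\,[w-u_i(x)]+\sum_yK(x-y)[\bar u(y)-u_i(x)]=v(x)-u_i(x),\qquad v=\varphi+K*\bar u,
$$
where $\varphi=\mu w$. We shall also use bounded non-uniform drives $\varphi$.

Each asperity moves on its own track, whose pinning centres form an independent Poisson process of unit density. A centre holds until the force exceeds the distance to the next centre, and the asperity then jumps to that centre. Positions and strengths are thus both random, and successive strengths are independent.

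Let $\pi_{x,i}(v)$ be the last centre strictly below $v$. A configuration is stable if $u_i(x)\ge\pi_{x,i}(v(x))$ everywhere.

### B. Steady state

The steady state is the lowest stable configuration among those that grow at most logarithmically in $x$.

To construct it, take $\varphi=0$. The variables $B_{x,i}=\sup_v[v-\pi_{x,i}(v)-\mu|v|]$ have exponential tails. Let $\bar B$ be their mean over $i$. For a stable configuration, $d=\max(-\bar u,0)$ satisfies $d\le(1+\mu)K*d+\bar B$. Since $(1+\mu)(1-\mu)<1$,
$$
d\le d^*=\sum_{k\ge0}(1+\mu)^kK^{*k}*\bar B .\tag{2}
$$
The iterates of $u_i\mapsto\pi_{x,i}(K*\bar u)$, started from $\bar u=-d^*$, increase to the lowest stable configuration. It satisfies $u_i=\pi_{x,i}(v)$ and $-d^*\le\bar u\le0$. In particular, $\bar u(x)$ has a second moment bounded uniformly in $N$ at fixed $\mu$.

We use three properties.

**(a) No passing** [10]. The steady state increases with $\varphi$, and jumps of unstable asperities from below never overtake it. On a block of sites, it is the lowest stable configuration of that block with the outside frozen. All of this follows from the monotonicity of the map above.

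**(b) Tilt symmetry** [3]. Translating the tracks of each site $x$ by $(G*\varphi)(x)$ absorbs the drive $\varphi$. Hence the joint law of $u_i-G*\varphi$ and $v-G*\varphi$ does not depend on $\varphi$. The same holds in a block, with its own Green function.

**(c) Fresh disorder.** The centres above $v(x)$ are Poisson and independent of those below. Indeed, altering them leaves the steady state unchanged, because a lower solution would involve only lower centres. So $v$, restricted to any finite set of sites, is a stopping point, and the strong Markov property applies [11].

### C. Extremal dynamics

Let $\varphi$ increase. By (c), an avalanche starts at site $x$ at rate $N$ per unit of $\varphi(x)$, whatever the state. By (b), the state from which it starts has the steady law.

During an avalanche, the asperity whose force most exceeds its threshold jumps first. This order does not depend on the uniform load, and it is the order used in Ref. [1]. Jump $t=0,\dots,S-1$ occurs at site $x_t$ and has length $\eta_t$. We write its excess force as $\ell_t/N$, with $\ell_0=0$. The load just needed for this jump is then
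$$
F_{ext}(t)=F_c-\ell_t/N,
$$
where $F_c$ denotes the load maintained by the spring.

We now keep track of what the past reveals about the disorder, in the spirit of run time statistics [12]. Let $v_t$ be the value of $v$ before jump $t$. The tracks of site $x$ are known up to the height $q_t(x)=\max_{s\le t}[v_s(x)-\ell_s/N]$. Define the depth $h_t=N(v_t-q_t)$. Then $h_0=0$ and
$$
h_t^+=h_t+\eta_tK(\cdot-x_t),\qquad h_{t+1}=\min(h_t^+,\ell_{t+1}).\tag{3}
$$
Assign the depth $N(v-p)$ to a centre at position $p$. The unexplored centres then form a Poisson process of unit density in the hole $\{(x,a):0<a<h_t^+(x)\}$. The deepest of them is $(x_{t+1},\ell_{t+1})$. If there is none, the avalanche ends.

Each jump therefore digs the hole. We may imagine that water is then poured in until its surface meets a centre. This has two consequences.

*Filling rule.* Jumps at a site occur at unit rate per unit volume of water that the site receives. In an expectation, a sum over jumps $t\ge1$ of a function of $x_t$, $h_t$ and the past can be replaced by the integral of that function over the water poured. Given $\ell_{t+1}$ and the past, $x_{t+1}$ is uniform on the lake $A_{t+1}=\{x:h_t^+(x)>\ell_{t+1}\}$.

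*Unimodality.* The profile $h_t$ is maximal at $x_t$ and monotone on each side of it. This follows by induction. Adding $K(\cdot-x_t)$ preserves the property, so $A_{t+1}$ is an interval containing $x_t$. The profile $h_{t+1}$ is flat on this interval, which also contains $x_{t+1}$.

Raising $\varphi(0)$ by $s$ advances $\sum_x\bar u(x)$ by $s/\mu$ on average, by (b). By (a), the volume dug has a finite mean, so avalanches are finite by the filling rule. On average $Ns$ avalanches are triggered, which gives $\mathbb E\sum_t\eta_t=1/\mu$. The filling rule then gives $\mathbb ES=1+(1-\mu)/\mu=1/\mu$.

The steady average over jumps is therefore
$$
\langle\Phi\rangle=\mu\,\mathbb E\sum_{t<S}\Phi_t .
$$
For an event, the brackets denote its probability. Each spacing of a track is crossed exactly once as the chain advances, and by (b) the lag behind the drive stays bounded in mean square. The law of large numbers thus gives $\langle\eta_t>y\rangle=e^{-y}$.

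### D. Many asperities

As $N\to\infty$, the $\eta_t$ become independent exponential variables, each independent of the past.

Indeed, the asperity that jumps is uniform among the $N$ of its site. With probability tending to one, it has not yet moved in this avalanche. Its jump length is then its initial value of $v-\pi_{x,i}(v)$, up to $O(1/N)$. By the Glivenko–Cantelli argument, the empirical law of the numbers $y-\pi_{x,i}(y)$ tends to the exponential law, uniformly for bounded $y$. Moreover $v(x)$ is tight by (2). Hence any fixed number of steps converges in law.

In the limit, call a jump the child of the jump that dug the layer containing its centre. This defines a branching process with mean offspring $1-\mu$, so again $\mathbb ES=1/\mu$. Thus $S$ is uniformly integrable, and the probabilities studied below converge.

We call this limit $N=\infty$. Its branching structure is that of the Brownian force model, the standard mean-field theory of avalanches [13].

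### E. Results

For $0<\delta\le1$ and integers $r,k\ge1$, define
$$
\Pi(\delta)=\langle\ell_t<\delta\rangle,\qquad P_k(r)=\langle|x_{t+k}-x_t|>r\rangle .
$$
The distance counts as infinite if the avalanche ends before step $t+k$. As $\mu\to0$, the exponents of Ref. [1] are defined by $\Pi(\delta)\sim\delta^{1+\beta}$ and $P_1(r)\sim r^{1-b}$.

**Theorem 1.** *For every $\alpha>1$ and every $N\le\infty$,*
$$
\Pi(\delta)\le\mu+C\delta^{\sigma/\alpha},\qquad P_1(r)\ge\sum_{|j|>2r}J(j)\ge c\,r^{-\sigma}.
$$

**Theorem 2.** *Let $N=1$ and $0<\varepsilon<1/2$. There is $\alpha_0(\varepsilon)>1$ such that, for $1<\alpha<\alpha_0$ and with constants also depending on $\varepsilon$,*
$$
\Pi(\delta)\ge c\,\delta^{(2+\varepsilon)\sigma},\qquad P_1(r)\le\mu+C\,r^{-(1/2-\varepsilon)\sigma}.
$$

**Theorem 3.** *Let $N=\infty$, $1<\alpha<3/2$ and $\gamma=\sigma/(1-\sigma)$. Then*
$$
c\,\delta^\gamma\le\Pi(\delta)\le C(\mu+\delta^\gamma),\tag{4}
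$$
$$
c\,r^{-\sigma}\le P_1(r)\le C(\mu+r^{-\sigma}),\tag{5}
$$
$$
P_k(r)\le C\mu\sqrt k+C\big(\sqrt k\,r^{-\sigma}\big)^{1-\sigma},\qquad\sum_{k\ge1}[1-P_k(r)]\le Cr^{2\sigma}.\tag{6}
$$
*The bounds (4) hold for all $1<\alpha<2$.*

Equations (4) and (5) give $\beta=(2\alpha-3)/(2-\alpha)$ and $b=\alpha$. Equation (6) gives $z=2\sigma$. At $\mu\to0$, the first bound says that $k$ steps rarely carry the activity far beyond $k^{1/2\sigma}$. The second says that only a small fraction of the time lags up to $k$ leave it much closer than that.

## III. Kinetic roughening

For $N=1$ we need one estimate on the front. Let $e(r)$ be the standard deviation of the mean of $u$ over $r$ consecutive sites in the steady state.

**Lemma 1.** *Let $N=1$ and $1/4\le a<1/2$. There is $\sigma_0(a)>0$ such that $e(r)\le Cr^{-a}$ for $\sigma\le\sigma_0$ and all $r$ and $\mu$.*

The proof compares the chain with independent blocks, scale by scale, as is done in stochastic homogenization [14]. It closes because each scale carries a fraction of order $\sigma$ of the kernel.

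*Proof.* Assume $\sigma\le1/8$, and note that $\sigma/(2+3\sigma)\le c_\alpha\le\sigma/2$. Fix an integer $M$ with $16M^{2a-1}\le1/2$. In this proof $C$ depends only on $M$, and $\|\cdot\|$ is the $L^2$ norm.

Take a power $R$ of $M$ with $R^{-\sigma}\le\sigma\mu$. Let $\Gamma$ be the maximum of $\rho^ae(\rho)$ over $\rho=1,M,\dots,R$, which is finite by (2). Since $re(r)$ is subadditive, writing $r$ in base $M$ gives
$$
e(r)\le C\,\Gamma\min(r,R)^{-a}.\tag{7}
$$

*The load from outside a block.* Consider the block $I=\{1,\dots,\rho\}$, with $\rho$ one of these powers. It feels the drive
$$
V(x)=\mu w+\sum_{y\notin I}K(x-y)u(y).
$$
Let $Q_j^\pm$ be the sum of $u-\mathbb Eu$ over the $j$ nearest sites to the right or to the left of $I$, and put $d=\rho+1-x$. After summation by parts, the right-hand side of the chain contributes to $V-\mathbb EV$ the amount
$$
\sum_{j\ge1}[K(d+j-1)-K(d+j)]\,Q_j^+ .
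$$
The bracket lies between $0$ and $\sigma\max(d,j)^{-2-\sigma}$. Treating the left side in the same way, we get $|V-\mathbb EV|\le Tg$ on $I$, where
$$
g(x)=\Big(\frac\rho x\Big)^{3/4}+\Big(\frac\rho{\rho+1-x}\Big)^{3/4},\qquad
T=\sigma\sum_{j\ge1}\frac{\min(1,j/\rho)^{3/4}}{j^{2+\sigma}}\big(|Q_j^+|+|Q_j^-|\big).
$$
We insert (7) and split the sum at $\rho$ and at $R$. Since $1/4\le a+\sigma\le5/8$, this gives
$$
\|T\|\le C\Gamma\,(\sigma\rho^{-\sigma-a}+R^{-\sigma-a}).
$$

Let $G_I$ be the Green function of the block, and let $\kappa$ be the mean of $G_Ig$ over $I$. A step of $J$ leaves $I$ with probability at least $\rho^{-\sigma}/2$. The row sums of the symmetric matrix $G_I$ are therefore at most $\min(1/\mu,2\rho^\sigma)$. The mean of $g$ is at most 8. By the choice of $R$,
$$
\kappa\|T\|\le C\sigma\Gamma\rho^{-a}.\tag{8}
$$

*Comparison with isolated blocks.* Let $U_s$ be the lowest stable configuration of the block under the deterministic drive $\mathbb EV+sg$. By (b), the mean of $U_s-\mathbb Eu$ over $I$ equals $\omega+\kappa s+Z_s$. Here $\omega$ is a constant, and $Z_s$ is centred, with a law that does not depend on $s$. By (a),
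$$
U_{-s}\le u\le U_s\quad\text{on }I,\ \text{ whenever }T\le s.
$$

Let $X$ be the mean of $u-\mathbb Eu$ over $I$. Choosing $s=\lambda/2\kappa$ gives
$$
\mathbb P(|\omega+Z|>\lambda)\le\mathbb P(|X|>\lambda/2)+2\,\mathbb P(\kappa T>\lambda/2).
$$
Integrating over $\lambda$,
$$
\|Z\|^2\le4e(\rho)^2+8\kappa^2\|T\|^2.\tag{9}
$$

Now take $M$ adjacent blocks. Their variables $Z_s$ are independent, since each depends only on its own tracks. Let $\bar Z$ be their mean, and $X'$ the mean of $u-\mathbb Eu$ over the $M$ blocks. The same comparison gives
$$
\mathbb P(|X'-\omega|>\lambda)\le\mathbb P(|\bar Z|>\lambda/2)+2M\,\mathbb P(\kappa T>\lambda/2).
$$
Hence
$$
e(M\rho)^2\le\frac4M\|Z\|^2+8M\kappa^2\|T\|^2.\tag{10}
$$

*Closing the recursion.* Equations (8)–(10) yield
$$
(M\rho)^{2a}e(M\rho)^2\le(\tfrac12+C\sigma^2)\Gamma^2 .
$$
For $\rho=1$, the bound (2) applies to the single site, with $1-K(0)\ge1/2$ in place of $\mu$. It gives $\|Z\|\le C$. Inequality (10) for one block then gives $e(1)^2\le C+C\sigma^2\Gamma^2$.

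Altogether $\Gamma^2\le C+(\frac12+C\sigma^2)\Gamma^2$. For small $\sigma$, $\Gamma$ is therefore bounded independently of $R$ and $\mu$. Letting $R\to\infty$ in (7) completes the proof. ∎

## IV. Dynamical organization

### A. Depth of the hole

We first bound the depth at a distance $r$ from the active site. By reflection symmetry it suffices to look to the right.

**Lemma 2.** *Under the assumptions of Lemma 1,*
$$
\langle h_t(x_t+r)\ge\delta\rangle\le C\,r^{-2a}\delta^{-2}.\tag{11}
$$

*Proof.* Let $\mathbb E^y$ refer to an avalanche started at $y$. By translation invariance, the left side equals
$$
\frac\mu r\sum_y\mathbb E^y\,\#\{t:\ 1\le x_t\le r,\ h_t(x_t+r)\ge\delta\}.
$$
The filling rule replaces this count by the water poured at sites $x\in[1,r]$ while $h(x+r)\ge\delta$. Whenever such water is poured, unimodality implies that the hole has volume more than $\delta r$ inside $[1,2r]$.

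Let $X$ be the mean of $v$ over $[1,2r]$, and let $\Delta$ be its increase during the avalanche. The total water poured in $[1,2r]$ is $2r\Delta$. Therefore
$$
\langle h_t(x_t+r)\ge\delta\rangle\le2\mu\sum_y\mathbb E^y[\Delta;\ \Delta>\delta/2].\tag{12}
$$

We bound the right side by counting level crossings. Raise $\varphi$ by $\mu s$ on a finite set $\Lambda$, for $0\le s\le1$. By (b), $Y(s)=X(s)-\mathbb EX(s)$ has a law independent of $s$. It jumps upward at avalanches, and between them it decreases at a rate at most 1.

Let $\Phi$ be a primitive of the indicator of $\{|Y|>\delta/8\}$. Since $\mathbb E\Phi(Y(s))$ is constant, the mean increase of $\Phi(Y)$ due to jumps is at most $\mathbb P(|Y|>\delta/8)$. A jump $\Delta>\delta/2$ increases $\Phi$ by at least $\Delta/2$. Avalanches start at each site of $\Lambda$ at rate $\mu$, so
$$
\mu\sum_{y\in\Lambda}\mathbb E^y[\Delta;\ \Delta>\delta/2]\le2\,\mathbb P(|Y|>\delta/8).
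$$
Finally, $v-\mathbb Ev=K*(u-\mathbb Eu)$ gives $\|Y\|\le e(2r)$. We let $\Lambda$ grow to $\mathbb Z$ and apply Chebyshev's inequality and Lemma 1. ∎

For $N=\infty$, the mean profile $H(j)=\langle h_t(x_t+j)\rangle$ can be computed exactly.

**Lemma 3.** *For $N=\infty$,*
$$
H=\sum_{k\ge2}K^{*k}.\tag{13}
$$
*If $\sigma<1$, then $H(r)\le Cr^{\sigma-1}$, and hence*
$$
\langle h_t(x_t+r)\ge\delta\rangle\le C\,r^{\sigma-1}/\delta .\tag{14}
$$

*Proof.* The function $H$ is even. It is summable, because the branching process is subcritical with exponential moments.

The quantity $\sum_xh(x)h(x+j)$ vanishes at both ends of an avalanche. Since $\eta_t$ is independent of $h_t$, with first two moments 1 and 2, digging raises this quantity by $2(K*H)(j)+2(K*K)(j)$ per jump on average. By the filling rule, water lowers it by $2H(j)$ per jump. Thus $H=K*H+K*K$, whose summable solution is (13).

For $\sigma<1$, we have $1-\hat K(q)\ge c|q|^\sigma$ on $[-\pi,\pi]$. The indicator of $|j|\le r$ is at most $2(1-|j|/2r)_+$, whose Fourier transform is at most $C\min(r,1/rq^2)$. Parseval's identity gives
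$$
\sum_{|j|\le r}G(j)\le Cr^\sigma\quad(\sigma<1),\qquad\sum_{|j|\le r}(G*G)(j)\le Cr^{2\sigma}\quad(\sigma<\tfrac12).\tag{15}
$$
By unimodality, $H(j)$ decreases for $j\ge0$. Since $H\le G$, we get $H(r)\le Cr^{\sigma-1}$. Markov's inequality then gives (14). ∎

### B. Distribution of the depinning force

Every layer that is dug is eventually filled. The filling rule therefore gives the exact balance
$$
\Pi(\delta)=\mu+\Big\langle\sum_x\big[\min(h_t^+(x),\delta)-\min(h_t(x),\delta)\big]\Big\rangle,\tag{16}
$$
where the term $\mu$ counts the first jump of each avalanche.

Each term of the sum is at most $\min(\eta_tK(x-x_t),\delta)$. By concavity and $\langle\eta_t\rangle=1$,
$$
\Pi(\delta)\le\mu+\sum_j\min(K(j),\delta)\le\mu+C\delta^{\sigma/\alpha}.
$$
This is the first bound of Theorem 1.

For a lower bound, suppose that $r\ge1/\delta$ and $\langle h_t(x_t+r)\ge\delta/2\rangle\le1/2$. With probability at least $1/4$, we then have both $h_t(x_t+r)<\delta/2$ and $\eta_t\ge1/4$. On this event, by unimodality, every site $x_t+j$ with $j\ge r$ has depth less than $\delta/2$. Such a site contributes at least $\min(K(j)/4,\delta/2)=K(j)/4$ to (16). Hence
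$$
\Pi(\delta)\ge c\,r^{-\sigma}.\tag{17}
$$

- For $N=1$, Lemma 2 allows $r=\lceil C\delta^{-1/a}\rceil$, so $\Pi(\delta)\ge c\,\delta^{\sigma/a}$. Taking $a$ close to $1/2$ proves the first bound of Theorem 2.
- For $N=\infty$, Lemma 3 allows $r=\lceil C\delta^{-1/(1-\sigma)}\rceil$. This proves the lower bound in (4).

## V. Propagation of instabilities

### A. Avalanche dynamics

Following Refs. [1,6], we cut the force signal at a fixed level. A *$\delta$-avalanche* begins with a jump at $\ell_t<\delta$ and continues as long as the following jumps have $\ell\ge\delta$. Let $S_\delta$ be its length.

**Lemma 4.** *Let $N=\infty$, $\sigma<1$ and $\delta>0$. Given the past at the start of a $\delta$-avalanche,*
$$
\mathbb E\min(S_\delta,n)\le C\sqrt n,\qquad\chi:=\mathbb ES_\delta\ge\frac c{\mu+\delta^\gamma}.
$$

*Proof.* Number the jumps of the $\delta$-avalanche from 0. At its start, the hole is everywhere shallower than $\delta$. All its later jumps therefore descend from jump 0. So $S_\delta$ is dominated by the total size of a critical Galton–Watson tree with geometric offspring. This gives $\mathbb P(S_\delta>n)\le Cn^{-1/2}$, and the first claim follows.

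Let $L_n(y)$ be the volume dug at site $y$, at depths less than $\delta$, by the first $n$ jumps. No water reaches these depths before the $\delta$-avalanche ends, so $L_n(y)\le\delta$.

At depths greater than $\delta$, the water poured at a site cannot exceed the volume dug there, and the two are equal at the end. We weight both with a bounded function $\psi\ge0$ and apply the filling rule. This gives
$$
\mathbb E\sum_y\psi(y)L_n(y)\le\psi(x_0)+\mathbb E\sum_{t<\min(S_\delta,n)}(K*\psi-\psi)(x_t),\tag{18}
$$
with equality for $n=\infty$.

The choice $\psi=1$ gives $\mathbb E\sum_yL_\infty(y)=1-\mu\chi$. The choice $\psi(y)=\min(1,|y-x_0|/R)$ satisfies $K*\psi-\psi\le CR^{-\sigma}$, because $\sigma<1$. Hence
$$
\mathbb E\sum_{|y-x_0|\ge R}L_n(y)\le CR^{-\sigma}\,\mathbb E\min(S_\delta,n).\tag{19}
$$

Consider the shell $R\le|y-x_0|<2R$. Separating the cases $S_\delta>n$ and $S_\delta\le n$, its contribution to $\mathbb E\sum_y L_\infty(y)$ is at most
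$$
CR\delta\,n^{-1/2}+CR^{-\sigma}n^{1/2}.
$$
If $\delta R^\alpha\ge1$, we take $n=\lceil\delta R^\alpha\rceil$ and obtain $C(\delta R^{1-\sigma})^{1/2}$. If $\delta R^\alpha<1$, the trivial bound $2R\delta$ is at most of that size.

We sum over the dyadic shells with $R<R_1$, add the site $x_0$, and use (19) with $n=\infty$ beyond $R_1$. For $\delta\le1$,
$$
1-\mu\chi\le C(\delta R_1^{1-\sigma})^{1/2}+CR_1^{-\sigma}\chi .
$$
Choose for $R_1$ the largest power of 2 that makes the first term at most $1/2$. Then $R_1^{-\sigma}\le C\delta^\gamma$, and the second claim follows. If $\delta$ is too large for this choice, the claim follows from $\chi\ge1$. ∎

The $\delta$-avalanches partition the sequence of jumps. Their frequency $\Pi(\delta)$, multiplied by their mean length, is therefore 1. Lemma 4 thus gives the upper bound in (4).

### B. Spatio-temporal map of activity

*Lower bound, for all $\alpha$ and $N$.* Put $m=2r+1$. Since the level sets of $h$ are intervals,
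$$
\Psi=\sum_x\min\big(h(x),h(x+m)\big)=\int_0^\infty\big(|\{h>a\}|-m\big)_+\,da .
$$
A jump raises $\Psi$ by at least
$$
\eta_t\sum_x\min\big(K(x),K(x+m)\big)\ge\eta_t\sum_{|j|\ge m}K(j).
$$
A unit of water poured into a lake $A$ lowers $\Psi$ by $(1-m/|A|)_+$. Since $\Psi$ vanishes at both ends of an avalanche, the filling rule gives
$$
\big\langle\mathbf 1_{t\ge1}\,(1-m/|A_t|)_+\big\rangle\ge\sum_{|j|>2r}K(j).
$$
Now $x_t$ is uniform on $A_t$, and at most $m$ sites lie within distance $r$ of $x_{t-1}$. Adding the last jump of each avalanche,
$$
P_1(r)\ge\mu+\sum_{|j|>2r}K(j)\ge\sum_{|j|>2r}J(j).
$$
This completes Theorem 1 and gives the lower bound in (5).

*Upper bound for $N=1$.* The lake $A_t$ contains $x_{t-1}$. If $\ell_t\ge\delta$ and $|x_t-x_{t-1}|>r$, then one of $h_t(x_t\pm r)$ is at least $\delta$. By Lemma 2,
$$
P_1(r)\le\Pi(\delta)+Cr^{-2a}\delta^{-2}.
$$
We take $\delta=r^{\sigma-a}$ and use Theorem 1:
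$$
P_1(r)\le\mu+Cr^{-(a-\sigma)\sigma/\alpha}+Cr^{-2\sigma}.
$$
Choosing $a$ close to $1/2$, and then $\sigma$ small, completes Theorem 2.

*Upper bound for $N=\infty$.* We may assume $r\ge2$. Put $\delta_k=2^kr^{\sigma-1}$ for $k\ge0$, and
$$
U_k=\big\langle\,\delta_k\le\ell_t<\delta_{k+1},\ |x_t-x_{t-1}|>r\,\big\rangle .
$$
Each such jump starts a $\delta_{k+1}$-avalanche, and these avalanches are disjoint. Throughout one of them, the interval $\{h\ge\delta_k\}$ contains $x_t$, $x_{t-1}$ and the current active site. The depth is therefore at least $\delta_k$ at distance $\lfloor r/2\rfloor$ from the active site, on one side or the other.

Lemma 4 bounds from below the time spent in this situation, and (14) bounds it from above:
$$
\frac{c\,U_k}{\mu+\delta_{k+1}^\gamma}\le\frac{Cr^{\sigma-1}}{\delta_k}=C\,2^{-k}.
$$
Thus $U_k\le C2^{-k}(\mu+2^{k\gamma}r^{-\sigma})$. This is summable when $\gamma<1$, that is, when $\alpha<3/2$. Since $P_1(r)\le\Pi(\delta_0)+\sum_kU_k$, we obtain (5).

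*Spreading for $N=\infty$.* By Lemma 4, a jump is among the last $k$ of its $\delta$-avalanche with probability at most $C\sqrt k\,\Pi(\delta)$. Otherwise $\ell_{t+1},\dots,\ell_{t+k}$ are all at least $\delta$, and so is $h_{t+k}(x_t)$. By unimodality and (14),
$$
P_k(r)\le C\sqrt k\,(\mu+\delta^\gamma)+Cr^{\sigma-1}/\delta .
$$
The choice $\delta=(r^{\sigma-1}/\sqrt k)^{1-\sigma}$ gives the first bound in (6).

### C. Activity recurrence

Let $N=\infty$. The jumps that follow jump $t$ correspond to the centres in the hole $h_t^+$ and to their descendants. Seen from $x_t$, this hole has mean profile $H+K=K*G$. A centre at $y$ has on average $G(x-y)$ descendants at $x$, itself included. Hence, exactly,
$$
\sum_{k\ge1}\langle x_{t+k}=x_t+j\rangle=(K*G*G)(j).\tag{20}
$$
Since $K*G*G\le G*G$, Eq. (15) gives the second bound in (6). This completes Theorem 3.

At $j=0$ and $\mu\to0$, Eq. (20) becomes $\int\frac{dq}{2\pi}\,\hat J/(1-\hat J)^2$. The mean number of returns to a site is therefore finite if and only if $\alpha<3/2$.

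## VI. Discussion

The origin of the anomalous exponent can be read from Eq. (16). Extremal driving repeatedly unloads the chain below a force that it has already withstood. After an unloading $\delta$, a site must recover $\delta$ before it can respond at all. The weak load sent to distant sites is therefore stored instead of triggering jumps.

By (14), only sites within a distance of order
$$
\xi\sim\delta^{-1/(2-\alpha)}
$$
have recovered that much. The kernel is effectively cut at $\xi$, and each jump loses a fraction $\xi^{-\sigma}=\delta^\gamma$ of its load. For $\alpha<3/2$, this loss is much larger than the loss of order $\delta$ assumed in mean-field theory.

The relation $\beta=(b-1)\nu-1$ of Ref. [8] thus survives, but with $\nu=1/(2-\alpha)$ in place of $1/(\alpha-1)$. The two values meet at $\alpha=3/2$. Nothing here contradicts the mean-field exponents of a chain that is loaded monotonically.

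The value $b=\alpha$ is the one proposed in Ref. [1]. The value $z=2\sigma$ is the dimension expected for mean-field avalanches [13]. It replaces $z=1+\zeta$, which assumes that the activity fills the region over which it spreads.

Our results have the following limits.

- For $N=1$, the exponents are bracketed but not determined. As $\alpha\to1$, we have proved that $1+\beta$ lies between $(1-o(1))\sigma$ and $(2+o(1))\sigma$. We have also proved that $b-1$ lies between $(\frac12-o(1))\sigma$ and $\sigma$. The width of the interval $(1,\alpha_0)$ has not been computed.
- The exact values are proved for $N=\infty$. We expect them to hold for every $N$ when $\alpha<3/2$. The mean jump length in a region of size $\xi$ should fluctuate by $(N\xi)^{-1/2}$, which is then small compared with the loss $\xi^{-\sigma}$. This is a Ginzburg estimate, not a proof.
- We use one particular white-noise pinning law, chosen so that the hole representation is exact. Independence of this choice is not proved.

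## VII. Conclusion

Extremal driving produces non-trivial critical behaviour even where the elastic chain is flat. For the ordinary chain with $\alpha$ close to 1, the density of the depinning force is unbounded at threshold, whereas scaling theory predicts a finite value. With many asperities per site, and for $1<\alpha<3/2$, the exponents are
$$
\beta=\frac{2\alpha-3}{2-\alpha},\qquad b=\alpha,\qquad z=2(\alpha-1).
$$
This supports the observation of Ref. [1] that the exponents of the extremal chain keep varying down to $\alpha=1$. It remains to prove these values at finite $N$, and to obtain $b\ge\alpha$ in the rough regime $3/2<\alpha<3$.
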